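# Angular excitations of single and interacting $Q$-balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complex scalar field with a sextic potential in flat $(3+1)$-dimensional space-time has non-spinning $Q$-balls that are axially but not spherically symmetric. For every $L\ge4$, a branch of such solutions leaves the spherical $Q$-balls with one node, with leading deformation proportional to the spherical harmonic $Y_L^0$. For odd $L$ these solutions have no parity. The same argument gives tetrahedral, octahedral and icosahedral $Q$-balls. As $L\to\infty$, the branching frequencies satisfy $\omega_L^2-\omega_{min}^2\sim12(1+\sqrt7)(\omega_{max}^2-\omega_{min}^2)/L^2$.

For two attractively coupled fields, we show that every triple of quantum numbers $(n,L,k)$ is realised, including the parity-odd ones that are forbidden for one field.

## 1 Introduction

A soliton need not inherit the symmetry of the theory that supports it, and deciding which shapes can occur is a basic problem of non-linear field theory. A simple setting for this problem is provided by $Q$-balls [1], lumps of a complex scalar field whose phase rotates uniformly in time. The fundamental $Q$-ball is spherical, as are its radial excitations. Spinning, axially symmetric solutions were computed in [2].

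Brihaye and Hartmann [3] proposed that $Q$-balls form families labelled by a node number $n$ and a spherical harmonic $Y_L^k$. They gave numerical evidence for non-spinning solutions associated with $Y_1^0$, $Y_2^0$ and $Y_3^0$. They also computed two-field solutions, some without parity. Their analytic argument was an analogy with the linear equation.

For one field the proposal cannot hold literally. Solutions that are odd across a plane are excluded by a theorem of Esteban and Lions [4], and the same obstruction was derived for $Q$-balls in [5]. The positive evidence for axial solutions has remained numerical. Liang [6] found $L=2$ branches leaving boson stars with one node. These branching points disappear when gravity is weak, although ring-like solutions were found numerically in flat space. Non-spherical perturbations of excited $Q$-balls were computed in [7].

Non-spherical solutions of the underlying elliptic equation have been constructed rigorously by variational methods in four or more space dimensions [8]. In three dimensions they are known from the work of Musso, Pacard and Wei [9], recently extended to general non-linearities by Teng and Wang and by Jing, Liu and Liu (see [10]). Those solutions exist at every admissible frequency. They are polygonal arrays of many distant lumps and have only a finite symmetry group. To our knowledge, no non-spinning, non-spherical $Q$-ball with an axis of continuous symmetry has been proved to exist.

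Here we prove that there is a branch of such $Q$-balls for every $L\ge4$, and we determine where it starts when $L$ is large. We then establish the full $(n,L,k)$ classification for one field trapped by another.

The idea of detecting symmetry breaking through a growing Morse index is due to earlier authors [11], as is the weighted eigenvalue that we use to count angular modes [12]. The new ingredients are an explicit bound on this eigenvalue at one end of the frequency range and its exact asymptotics at the other. A degree argument joins the two without assuming that the intermediate spherical solutions are unique or non-degenerate.

Section 2 sets up the model. Section 3 treats one field and Section 4 two fields. Section 5 lists what remains open.

## 2 The model

We take $\mathcal L=\sum_i\partial_\mu\Phi_i\partial^\mu\Phi_i^*-U$ with
$$U=\sum_{i=1}^2\left(\alpha_i|\Phi_i|^6-\beta_i|\Phi_i|^4+\gamma_i|\Phi_i|^2\right)+\lambda|\Phi_1|^2|\Phi_2|^2,$$
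where $\alpha_i,\beta_i,\gamma_i>0$ and $\beta_i^2<4\alpha_i\gamma_i$. This includes the values $\alpha_i=1$, $\beta_i=2$, $\gamma_i=1.1$ used in [3].

### 2.1 Ansatz

For $\Phi_i=e^{i\omega_it}\psi_i(x)$ the field equations are
$$\Delta\psi_i=\left(\gamma_i-\omega_i^2-2\beta_i|\psi_i|^2+3\alpha_i|\psi_i|^4+\lambda|\psi_j|^2\right)\psi_i,\qquad j\ne i.\tag{1}$$
We seek smooth, exponentially decaying solutions. The axial Ansatz is $\psi_i=e^{ik_i\varphi}\phi_i(r,\theta)$ with $\phi_i$ real. A real $\psi_i$ is non-spinning. Parity refers to the reflection $z\to-z$.

### 2.2 Bounds on $\omega$ and the parity obstruction

Set $\Phi_2=0$ and drop the index. The frequency range is [2]
$$\omega_{min}^2=\gamma-\frac{\beta^2}{4\alpha}<\omega^2<\omega_{max}^2=\gamma .$$
For real $\psi$, put $m^2=\gamma-\omega^2$ and $\psi(x)=m(2\beta)^{-1/2}u(mx)$. Then
$$\Delta u+g(u)=0,\qquad g(u)=-u+u^3-\epsilon u^5,\qquad \epsilon=\frac3{16}\,\frac{\omega_{max}^2-\omega^2}{\omega_{max}^2-\omega_{min}^2}.\tag{2}$$
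Thus $0<\epsilon<3/16$. We also admit the limiting value $\epsilon=0$.

Let $G(u)=\int_0^ug$. Denote by $u_*$ the first positive zero of $G$ and by $b$ the largest zero of $g$, with the convention $b=\infty$ for $\epsilon=0$. We have
$$\sqrt2\le u_*<2<b,\qquad g>0\ \text{ on }[u_*,b),\qquad -2G(u)\ge u^2/2\ \text{ for }|u|\le1,\tag{3}$$
and $\epsilon b^2\le1$ for $\epsilon>0$.

We recall the obstruction of [4, 5]. By (1), the force across a horizontal plane,
$$\int\left(|\partial_z\psi|^2-|\partial_x\psi|^2-|\partial_y\psi|^2+\omega^2|\psi|^2-U\right)dx\,dy,$$
is independent of $z$ and hence vanishes. If $\psi$ is odd, this gives $\psi=\partial_z\psi=0$ on $z=0$, so $\psi\equiv0$ by unique continuation. In particular, the odd configurations associated with $Y_1^0$ and $Y_3^0$ in [3] cannot be exact solutions.

## 3 New non-spinning $Q$-ball solutions for $\Phi_2=0$

We linearise about an excited spherical solution $u$. A perturbation $r^{-1}f(r)Y_\ell^k$ obeys
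$$f''=\left(t/r^2-g'(u)\right)f,\qquad t=\ell(\ell+1).\tag{4}$$
We will show that (4) has a normalisable solution at suitable frequencies, and that it gives rise to solutions of the full equation.

Let $\Gamma\subset O(3)$ be a closed subgroup, and let $d_\ell$ be the dimension of the space of real $\Gamma$-invariant spherical harmonics of degree $\ell$. Let $X$ be the Banach space of continuous, real, $\Gamma$-invariant functions with finite norm $\sup e^{|x|/2}|u|$. A bar denotes the spherical mean. Finally, let $\Sigma\subset X\times[0,3/16)$ be the set of pairs $(u,\epsilon)$ such that $u$ is a radial solution of (2) with $u(0)>0$ and exactly one zero.

**Theorem 1.** *Let $L\ge4$ and let $d_L$ be odd. There is a real-analytic curve $(u_s,\epsilon_s)\in X\times(0,3/16)$, $0\le s<s_0$, of solutions of (2), with $(u_0,\epsilon_0)\in\Sigma$ and*
$$u_s-\bar u_s=s^p\,\frac{f(r)}r\,Y+O(s^{p+1})\quad\text{in }X.\tag{5}$$
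*Here $p\ge1$ is an integer, $f>0$, and $Y\ne0$ is a $\Gamma$-invariant spherical harmonic of degree $L$. For $s>0$, $u_s$ is not spherically symmetric about any point.*

*In particular, for every $L\ge4$ there is an axially symmetric branch with $Y\propto Y_L^0$. For even $L$ it can be chosen parity-even. For odd $L$ its members with $s>0$ are neither even nor odd across any plane $z=\mathrm{const}$.*

The condition $d_L=1$ also holds for the full octahedral group with $L=4,6,8,10$, the full icosahedral group with $L=6,10,12$, and the full tetrahedral group with $L=7$.

**Theorem 2.** *Let $\omega_L$ be the frequency at the starting point of any such branch, and let $R_L$ be the radius of the node of $u_0$. As $L\to\infty$,*
$$\frac{\omega_L^2-\omega_{min}^2}{\omega_{max}^2-\omega_{min}^2}\sim\frac{12(1+\sqrt7)}{L(L+1)},\qquad R_L\sim\frac{L(L+1)}{4(1+\sqrt7)}.\tag{6}$$

The proofs occupy the rest of this section. The letters $c,C$ in estimates denote positive constants.

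### 3.1 Spherical solutions with one node

We use the standard energy functions of the radial equation (compare [13, Section 2]). The function $\mathcal E=u'^2/2+G(u)$ satisfies
$$\mathcal E'=-2u'^2/r,\qquad (r^4\mathcal E)'=4r^3G(u).\tag{7}$$
A non-zero decaying solution therefore has $\mathcal E>0$, and the maximum principle gives $|u|<b$. At a critical point $G(u)>0$, so $u_*<|u|<b$ and $|u|$ has a strict local maximum.

Hence a member of $\Sigma$ decreases from $a=u(0)$ through its zero $R$ to a minimum at some radius $\rho$, and then increases to $0$. Since $G(u)\le G(a)$, we have $|u|\le a$. From (3) and (7),
$$|u'|\ge|u|/\sqrt2\quad\text{where }|u|\le1,\qquad\qquad \mathcal E(r)\le6a\max|u'|/r.\tag{8}$$
If $a$ is bounded, so is $u''$. Integrating (7) over a short interval then gives
$$\mathcal E(r)\ge c/(1+r)\quad\text{where }|u(r)|=1.\tag{9}$$

**Lemma 1.** *For $\epsilon'<3/16$, the set $\Sigma\cap\{\epsilon\le\epsilon'\}$ is compact. Moreover, $\Sigma$ is open in the set of radial solutions in $X\times[0,3/16)$.*

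*Proof.* Take $(u_j,\epsilon_j)\in\Sigma$ with $\epsilon_j\to\epsilon<3/16$. We pass to subsequences freely.

Suppose that $a_j\to\infty$. Then $u_j(r/a_j)/a_j$ converges locally in $C^1$ to the radial solution of
$$\Delta y+y^3-\eta y^5=0,\qquad y(0)=1,\qquad \eta=\lim\epsilon_ja_j^2\le1 .$$
Where $u_j=a_j/2$ we have $\mathcal E\ge ca_j^4$, while $|u_j'|\le Ca_j^2$ everywhere. By (8) this radius is at most $C/a_j$. So $y$ is not constant, and $\eta<1$.

The function $y$ has at most one zero and $|y|\le1$. Thus $Z=r|y|$ is eventually positive, with $Z''\le-(1-\eta)Z^3/r^2$. Being positive and concave, $Z$ is non-decreasing, and integration from $r$ to infinity gives $Z'\ge(1-\eta)Z^3/r$. This forces blow-up at a finite radius, a contradiction.

So $a_j\to a<\infty$, and $u_j$ converges locally in $C^1$ to a solution $u$. Since $G(2)>0$, applying (8) where $u_j=2$ excludes $u\equiv b$. Thus $u_*\le a<b$. The limit has $\mathcal E>0$ and at most one zero, so it is eventually monotone. It tends to a zero of $g$ in $(-b,b)$ at which $G\ge0$, that is, to $0$.

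If $u$ had no zero, the first radius at which $u_j=-1$ would tend to infinity. By (7), $r^4\mathcal E$ decreases from the bounded radius where $u_j=1$ up to that radius. This contradicts (9). Hence $u$ has one zero. Beyond a fixed radius all $u_j$ then lie in $(-1,0)$ and increase. By (8) they decay uniformly like $e^{-r/\sqrt2}$, so $u_j\to u$ in $X$.

For openness, a radial solution near $(u,\epsilon)\in\Sigma$ is $C^1$-close to $u$ on bounded intervals. It has no zero in its tail, since such a zero would be followed by a critical value of modulus greater than $u_*$. ∎

The quadratic form of (4) on $H_0^1(0,\infty)$ is
$$B_t(f)=\int_0^\infty\left[f'^2+\left(t/r^2-g'(u)\right)f^2\right]dr .$$
For any radial $u\in X$ define
$$\Lambda(u,\epsilon)=\sup_{f\ne0}\frac{-B_0(f)}{\int f^2r^{-2}dr}.$$
This number is finite. It is continuous in $(u,\epsilon)$, because it changes by at most the supremum of the change in $r^2g'(u)$.

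**Lemma 2.** *On $\Sigma$, the form $B_2$ has Morse index one and kernel spanned by $ru'$, and $\Lambda>2$. For $2<t<\Lambda$, $B_t$ is non-degenerate of index one. The kernel of $B_\Lambda$ is spanned by a positive function. For $t>\Lambda$, $B_t$ is positive definite.*

*Proof.* The translation mode $ru'$ solves (4) with $t=2$ and has exactly one positive zero. By Sturm's theorem it is the second eigenfunction. This gives the claims on $B_2$ and shows $\Lambda>2$.

For $t>2$ we have $B_t(f)>B_2(f)$ for $f\neq0$, so the index and nullity of $B_t$ add up to at most one. The claims for $t\ne\Lambda$ follow.

The operator of $B_\Lambda\ge0$ has essential spectrum $[1,\infty)$. If zero were not an eigenvalue, the form would be coercive, and Hardy's inequality would allow $\Lambda$ to be lowered. So zero is the lowest eigenvalue, which is simple with a positive eigenfunction. ∎

### 3.2 The limit $\omega\to\omega_{max}$

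For $\epsilon=0$ we use three known results.

**(A)** There is exactly one solution $u_\circ$ with $(u_\circ,0)\in\Sigma$ [13, 14]. The radial solution with initial value slightly below $a_\circ=u_\circ(0)$ has exactly one zero, and with initial value slightly above it exactly two. In both cases it ends by oscillating about $1$ or $-1$ [13, Theorem 2].

**(B)** Consider radial functions whose positive and negative parts are non-zero and each satisfy $\int(|\nabla u|^2+u^2)=\int u^4$. The minimum of $\int u^4$ over these functions is attained by a solution with one zero [15]. By (A) this solution is $\pm u_\circ$.

**(C)** For $\zeta\in H^1(\mathbb R)$ one has $\|\zeta\|_4^4\le3^{-1/2}\|\zeta\|_2^3\|\zeta'\|_2$ [16].

**Lemma 3.** $\Lambda(u_\circ,0)<19$.

*Proof.* The function $v=ru_\circ$ solves $v''=v-v^3/r^2$. Put
$$M_j=\int_0^\infty r^jv^2dr,\qquad D_j=\int_0^\infty r^jv'^2dr,\qquad N_j=\int_0^\infty r^{j-2}v^4dr,\qquad M=M_0 .$$
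Multiplying the equation by $r^jv$ and by $r^{j+1}v'$ gives, for $j=0,1,2$,
$$N_j=D_j+M_j-\tfrac12j(j-1)M_{j-2},\qquad 2(j+1)(M_j-D_j)=(j-1)N_j .$$
Writing $N_2=\xi M$, we obtain
$$N_0=4M,\qquad N_1=2M_1,\qquad M_2=\frac{6+7\xi}{12}M,\qquad D_2=\frac{6+5\xi}{12}M.\tag{10}$$

We first bound $M$. By (B), any two non-negative, non-zero functions $v_1,v_2\in H^1_0$ with $v_1v_2=0$ give
$$M\le\sum_{i=1}^2\frac{\left(\int(v_i'^2+v_i^2)\,dr\right)^2}{4\int v_i^4r^{-2}dr}.$$
Take $v_1=r(1-2r)^2$ on $[0,\frac12]$. Its two integrals are $19/280$ and $1/3960$, so it contributes less than $4.6$. Take $v_2=ye^{-y}$ with $y=r-\frac12\ge0$. Its first integral is $1/2$, and the Cauchy–Schwarz inequality gives
$$\int\frac{v_2^4}{r^2}dr\ge\frac{\left(\int_0^\infty y^3e^{-4y}dy\right)^2}{\int_0^\infty y^2(y+\frac12)^2e^{-4y}dy}=\frac{(3/128)^2}{7/128}=\frac9{896}.$$
It contributes at most $56/9$. Hence $M<11$.

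Next we bound $N_1$. By (10) and Cauchy–Schwarz,
$$N_1^2\le4MM_2=M^2(6+7\xi)/3 .$$
Apply (C) to $\zeta=r^{1/2}v$ as a function of $\log r$. Here $\|\zeta\|_2^2=M$, $\|\zeta\|_4^4=N_3$ and $\|\zeta'\|_2^2=D_2-M/4$, so $N_3^2\le M^4(3+5\xi)/36$. Since $N_2^2\le N_1N_3$,
$$108\,\xi^4\le121\,(6+7\xi)(3+5\xi).$$
This fails at $\xi=7$, where the two sides are $259308$ and $252890$, and hence for all larger $\xi$. Thus $N_1^2<121\cdot55/3<48^2$.

Finally, write $f=r^{1/2}\zeta(\log r)$ with $\int f^2r^{-2}dr=\|\zeta\|_2^2=1$, and put $D=\|\zeta'\|_2$. Dropping the term $-\int f^2$, and using Cauchy–Schwarz and (C), we find
$$-B_0(f)\le3N_1^{1/2}\|\zeta\|_4^2-D^2\le3^{3/4}N_1^{1/2}D^{1/2}-D^2\le9\left(\frac{N_1}{16}\right)^{2/3}<9\cdot3^{2/3}<19.\qquad∎$$

Let $T=(1-\Delta)^{-1}$. It maps continuous functions bounded by $Ce^{-5|x|/4}$ to an equicontinuous family bounded by $C'e^{-3|x|/4}$. Hence $u\mapsto T(u^3-\epsilon u^5)$ is compact on $X$, and the Leray–Schauder degree [17] applies.

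**Lemma 4.** *In the radial subspace of $X$, the zero $u_\circ$ of $u-T(u^3)$ has index $\iota=\pm1$.*

*Proof.* This is immediate if the radial linearisation is invertible. Otherwise its kernel is spanned by one function $v$, with $v(0)\ne0$.

Choose $r_0>\rho$ with $|u_\circ|<1/4$ on $[r_0,\infty)$. Choose a non-zero radial bump $\chi\ge0$ supported in an interval beyond $r_0$ on which $v\ne0$. Since $\int\chi v\ne0$, the implicit function theorem solves
$$\Delta u+g(u)=\mu\chi,\qquad u(0)=a$$
uniquely for $(u_a,\mu(a))$ near $(u_\circ,0)$. This is a Lyapunov–Schmidt reduction, so $\iota$ equals, up to sign, the local degree of $\mu$ at $a_\circ$. We show that $\mu$ changes sign there.

For $a\ne a_\circ$ close to $a_\circ$, let $y$ be the unforced radial solution with $y(0)=a$. It equals $u_a$ on $[0,r_0]$, so it has one zero there and $y(r_0)<0<y'(r_0)$. By (A) there is a first radius $r'>r_0$ with $|y(r')|=1/2$. On $[r_0,r']$ the function $Z=r(u_a-y)$ has zero initial data and satisfies
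$$Z''=(1-u_a^2-u_ay-y^2)Z+\mu r\chi .$$
The coefficient of $Z$ is positive. Hence $\mu\ne0$ and $y(r')=-\frac12\operatorname{sgn}\mu$.

If $\mu<0$, then $y$ has a second zero. If $\mu>0$, then $y$ has a first critical point in $(r_0,r')$, where $\mathcal E\le0$. From there on it cannot vanish, so it is negative on all of $[r_0,\infty)$. By (A), $\operatorname{sgn}\mu(a)=\operatorname{sgn}(a_\circ-a)$. ∎

### 3.3 The limit $\omega\to\omega_{min}$

In this limit $u$ consists of three thin walls. Their radius was obtained by a formal approximation in [18]. We also need their interaction. Put $h=G(b)$. As $\epsilon\to3/16$,
$$b\to2,\qquad g'(b)\to-4,\qquad h\sim\tfrac{32}3\left(\tfrac3{16}-\epsilon\right).\tag{11}$$

**Lemma 5.** *Along any sequence in $\Sigma$ with $\epsilon\to3/16$, we have $Rh\to6$ and $\Lambda/R\to4(1+\sqrt7)$.*

*Proof.* It suffices to prove this along subsequences.

*Step 1: the walls.* Define $r_1<R<r_2<\rho<r_3$ by $u(r_1)=1$ and $u(r_2)=u(r_3)=-1$. Since $0<\mathcal E\le h\to0$, (9) gives $r_1\to\infty$. Therefore $u(r_i+\cdot)$ converges locally in $C^2$ to a kink $K_i$ with
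$$|K_i'|=|K_i|(1-K_i^2/4),\qquad\int K_i'^2=1 .$$
The three kinks run from $2$ to $0$, from $0$ to $-2$, and from $-2$ to $0$. In particular, the distances between $r_1,R,r_2,\rho,r_3$ tend to infinity.

From $u'^2=2(\mathcal E-G(u))$ we get $\int u'^2dr=\int|u'|\,|du|\to3$. So in the limit the walls carry the whole of this integral.

On $[r_1,r_2]$, (3) and (9) give $u'^2\ge c/r_2+u^2/2$. Hence $r_2-r_1=O(\log r_2)$.

Now put $y=b-|u|$. By (11) there is a fixed $y_0>0$ such that
$$(ry)''=rg(b-y)\ge ry\qquad\text{where }y\le y_0.\tag{12}$$
We also have
$$Cy(\rho)^2\ge h-\mathcal E(\rho)\ge\mathcal E(r_1)-\mathcal E(r_2)\ge c/r_2 .$$
On the interval around $\rho$ where $y\le y_0$, (12) implies $ry\ge(\rho-1)y(\rho)\cosh(r-\rho)$. This interval therefore has length $O(\log r_2)$, and the rest of $[r_2,r_3]$ has bounded length. Thus $r_3-r_1=O(\log R)$.

In the core, (12) shows that $ry/\sinh r$ is non-decreasing on $(0,r_1-C]$. So $y(R/2)$ and $h-\mathcal E(R/2)$ are exponentially small in $R$. By (7), each wall lowers $\mathcal E$ by $(2+o(1))/R$. It follows that
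$$Rh\to6,\qquad R\,\mathcal E(R)\to4,\qquad R\,(h-\mathcal E(\rho))\to4 .$$
Since $g(u(\rho))^2\sim8\,(h-G(u(\rho)))$, we obtain
$$u'(R)^2\sim8/R,\qquad u''(\rho)^2\sim32/R.\tag{13}$$

*Step 2: the zero mode on the walls.* Let $f>0$ span the kernel of $B_\Lambda$, with $\max f=1$. Let $d(r)=\min_i|r-r_i|$. We have $g'(u)\le-1/2$ where $d\ge C$, so the maximum principle gives $f\le Ce^{-d/2}$. At the maximum of $f$ we have $\Lambda/r^2\le g'(u)$. This point is thus within bounded distance of a wall, and $\Lambda/R^2$ tends to a finite limit $\mu$.

The limits $F_i=\lim f(r_i+\cdot)$ are non-negative, decay exponentially, and are not all zero. They solve $F_i''=(\mu-g'(K_i))F_i$. Multiplying by $K_i'$ gives $\mu\int F_iK_i'=0$. Hence $\mu=0$ and
$$F_i=\eta_iK_i',\qquad\eta_1,\eta_2\le0\le\eta_3 .$$

Put $w=ru'/R$ and $W=wf'-fw'$. Then $W'=(\Lambda-2)wf/r^2$ and $W(0)=W(\infty)=0$. Integrating, and using the exponential bound on $f$, we find
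$$\eta_1+\eta_2+\eta_3=0,\qquad W(R)=\frac{\Lambda-2}{R^2}(\eta_1+o(1)),\qquad W(\rho)=-\frac{\Lambda-2}{R^2}(\eta_3+o(1)).\tag{14}$$
In particular $\eta_3>0$.

*Step 3: the zero mode between the walls.* Consider the gap $[r_-,r_+]=[r_i+S,\,r_{i+1}-S]$. For $i=1$ put $r_*=R$ and $\kappa=1$. For $i=2$ put $r_*=\rho$ and $\kappa=\sqrt{-g'(b)}\to2$. Let $S\to\infty$ so slowly that $|r_\pm-r_*|\to\infty$ and $f/w\to\eta_j$ at $r_j\pm S$.

By (8), $\int|u|\,dr\to0$ on the first gap. By integrating (12), $\int y\,dr\to0$ on the second. Hence on each gap $w$ solves an equation $Z''=(\kappa^2+q)Z$ with $\int|q|\to0$.

The usual Volterra equations show that such an equation has solutions $e^{\pm\kappa r}(1+o(1))$ with derivatives $\pm\kappa e^{\pm\kappa r}(1+o(1))$, uniformly on the gap. Writing $Z_\pm=Z(r_\pm)e^{-\kappa|r_\pm-r_*|}$, every solution therefore satisfies
$$\begin{aligned}Z(r_*)&=(1+o(1))Z_++(1+o(1))Z_-,\\ Z'(r_*)/\kappa&=(1+o(1))Z_+-(1+o(1))Z_- .\end{aligned}\tag{15}$$
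In the first gap $w'(R)=-w(R)/R$, so $w_+\sim w_-\sim u'(R)/2$. In the second $w(\rho)=0$, so $w_+\sim-w_-\sim u''(\rho)/4$. By (13),
$$2\kappa w_+w_-\sim4/R\quad(i=1),\qquad 2\kappa w_+w_-\sim-8/R\quad(i=2).\tag{16}$$

Since $\Lambda>2$, $f$ is a subsolution of the equation for $w$. On the second gap it lies below the solution with the same boundary values, so (15) gives $f(\rho)=O(R^{-1/2})$. Then $W(\rho)=-f(\rho)w'(\rho)=O(1/R)$, and (14) yields $\Lambda=O(R)$.

It follows that $\int\Lambda r^{-2}dr\to0$ on both gaps, so (15) applies to $f$ as well. This gives
$$W(r_*)=2\kappa w_+w_-\,(\eta_{i+1}-\eta_i+o(1)).$$
Let $\tau=\lim\Lambda/(4R)\ge0$. Comparison with (14) and (16) gives
$$\tau\eta_1=\eta_2-\eta_1,\qquad\tau\eta_3=2(\eta_3-\eta_2),\qquad\eta_1+\eta_2+\eta_3=0 .$$
Thus $\eta_2=(1+\tau)\eta_1$ and $\eta_3=-(2+\tau)\eta_1\ne0$. The middle equation becomes $\tau^2-2\tau-6=0$, so $\tau=1+\sqrt7$. ∎

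The zero mode displaces the three walls in the ratio $1:(2+\sqrt7):-(3+\sqrt7)$. It mainly modulates the thickness of the outer shell.

### 3.4 Construction of the branches

We first remove the translation modes. Let $V\subset\mathbb R^3$ be the space of $\Gamma$-fixed vectors. On $X\times V\times(0,3/16)$ define
$$\mathcal F_t(u,e,\epsilon)=\left(u-T\big[(1+e\cdot x)u^3-\epsilon u^5\big],\ \ -\tfrac14\!\int xu^4\,d^3x,\ \ \Lambda(\bar u,\epsilon)-t\right).$$
This is a compact perturbation of the identity. If its first component vanishes, multiplying the differential equation by $e\cdot\nabla u$ gives $|e|^2\int u^4=0$. So the zeros of the first two components with $u\ne0$ have $e=0$. They are exactly the solutions of (2) for which $u^4$ has its centre of mass at the origin. We call these solutions centred.

Put $t_L=L(L+1)\ge20$ and $\Sigma_t=\Sigma\cap\{\Lambda=t\}$. By Lemmas 1, 3 and 5, there are $0<\epsilon_-<\epsilon_+<3/16$ such that, on $\Sigma$,
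$$\Lambda<19\ \text{ for }\epsilon\le\epsilon_-,\qquad\Lambda>t_L+1\ \text{ for }\epsilon\ge\epsilon_+.\tag{17}$$
Hence the union of the $\Sigma_t$ with $|t-t_L|\le1$ is compact. We consider only such $t$.

**The radial degree.** The map $\mathcal F_t$ preserves the subspace where $u$ is radial and $e=0$. On this subspace, deform its last component through
$$(1-\vartheta)(\Lambda-t)+\vartheta(\epsilon-\epsilon_-),\qquad0\le\vartheta\le1 .$$
By (17), the zeros in $\Sigma$ stay in $\epsilon_-\le\epsilon\le\epsilon_+$. By Lemma 1 they stay in a compact set separated from all radial solutions outside $\Sigma$. At $\vartheta=1$ the degree is that of the radial problem at fixed $\epsilon=\epsilon_-$. Lemma 1 allows us to continue that problem to $\epsilon=0$. By Lemma 4, the radial degree around $\Sigma_t$ is therefore $\iota=\pm1$.

**The non-radial directions.** Consider pairs $(v,e)$ with $\bar v=0$. At a point of $\Sigma$, the derivative of $\mathcal F_t$ in these directions is
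$$A(v,e)=\left(v-T\big[(3u^2-5\epsilon u^4)v+(e\cdot x)u^3\big],\ -\!\int xu^3v\,d^3x\right).$$
On $H^1\times V$, this is the self-adjoint operator of the form
$$\int\left(|\nabla v|^2-g'(u)v^2-2(e\cdot x)u^3v\right)d^3x.\tag{18}$$
The operator $1-A$ maps each of $X\times V$ and $H^1\times V$ into the other. So the kernel and the negative eigenvalues of $A$, with their multiplicities, are the same in both spaces.

Decompose (18) into spherical harmonics. Degree $\ell\ge2$ gives $d_\ell$ copies of $B_{\ell(\ell+1)}$. Degree one gives $d_1=\dim V$ copies of $B_2$, each coupled to one component of $e$ through the functional $f\mapsto\int r^2u^3f\,dr$.

On the null vector $ru'$ this functional equals $-\frac34\int r^2u^4dr\ne0$. By Lemma 2, $B_2$ is thus non-degenerate of index one on the kernel of the functional. On the plane spanned by $ru'$ and the component of $e$, the form has signature $(1,1)$. So each copy in degree one is non-degenerate of index two.

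By Lemma 2, for $t\ne t_L$ the operator $A$ is invertible at every point of $\Sigma_t$, with Leray–Schauder sign
$$\sigma(t)=\prod_{\ell\ge2,\ \ell(\ell+1)<t}(-1)^{d_\ell}.$$
On $\Sigma_{t_L}$, its kernel consists of the pairs $(r^{-1}fY,0)$, where $f>0$ is the zero mode and $Y$ is an invariant harmonic of degree $L$.

For $t\ne t_L$, write $\mathcal F_t=(\mathcal F^0(P,Z),\mathcal F^1(P,Z))$ with $P=(\bar u,\epsilon)$ and $Z=(u-\bar u,e)$. In a small neighbourhood of $\Sigma_t$, the homotopy
$$\left(\mathcal F^0(P,\vartheta Z),\ \vartheta^{-1}\mathcal F^1(P,\vartheta Z)\right)$$
vanishes only on $\Sigma_t$. It joins $\mathcal F_t$ to $(\mathcal F^0(P,0),A(P)Z)$. Approximate the latter by a finite-dimensional map of the same form with regular zeros. Its Jacobian at each zero is block diagonal, so the degree of $\mathcal F_t$ around $\Sigma_t$ is
$$\deg\mathcal F_t=\iota\,\sigma(t).\tag{19}$$

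*Proof of Theorem 1.* Suppose that $\Sigma_{t_L}$ has a small neighbourhood $\Omega$ whose closure contains no centred solution outside $\Sigma$. For $t$ near $t_L$, the zero set of $\mathcal F_t$ in the closure of $\Omega$ is then exactly $\Sigma_t$, and it lies in $\Omega$. So the degree is constant near $t_L$. This contradicts (19), since $d_L$ is odd and $\sigma$ changes sign at $t_L$.

Hence centred solutions outside $\Sigma$ accumulate at some $(u_0,\epsilon_0)\in\Sigma_{t_L}$. By Lemma 1, those close to this point are not radial.

The first two components of $\mathcal F_t$ form a polynomial Fredholm map. By Lyapunov–Schmidt reduction, its zero set near this point is a real-analytic subset of a finite-dimensional analytic manifold. The curve selection lemma [19] states that a point in the closure of a semi-analytic set is the endpoint of an analytic arc in that set. Applied to the solutions with $\int(u-\bar u)^2>0$, it gives the curve $(u_s,\epsilon_s)$.

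Let $s^pv$ be the first non-zero term of $u_s-\bar u_s$. The non-radial part of the equations at order $s^p$ reads $A(v,0)=0$. This proves (5).

Any Euclidean motion taking $u_s$ to $\pm u_s$ fixes the centre of mass of $u_s^4$, which is the origin. So $u_s$ is not spherical about any point.

For the axial statement, let $\Gamma$ be the group of rotations about the $z$-axis, with $z\to-z$ adjoined when $L$ is even. Then $d_L=1$. For odd $L$, the only possible horizontal plane of symmetry is $z=0$. For small $s>0$, evenness is excluded by (5) and oddness by $u_s(0)>0$. ∎

*Proof of Theorem 2.* At the starting point of the branch, (4) has a positive normalisable solution with $\ell=L$. Hence $\Lambda=L(L+1)$. By Lemma 1, $\epsilon\to3/16$ as $L\to\infty$. Now (6) follows from Lemma 5, (11) and (2). ∎

## 4 Interacting $Q$-balls

With two fields, an even field can balance the stress of an odd one, so the obstruction of Section 2.2 disappears. We place the second field in a bound state of the well made by the first, a mechanism familiar from optical vector solitons [20].

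Let $\phi$ be the positive spherical $Q$-ball of the first field. For each admissible $\omega_1$ it exists and is unique, and the kernel of its real linearisation is spanned by the three translations [21]. Let $\phi_b$ be the field value corresponding to $u=b$, and let $R_0$ be the physical radius at which $u=1$. Denote the positive zeros of the Bessel function $J_{L+1/2}$ by $j_{L,0}<j_{L,1}<\dots$

**Theorem 3.** *Let $-2\alpha_1\gamma_2/\beta_1<\lambda<0$, and fix integers $n\ge0$ and $L\ge|k|$. For every $\omega_1$ sufficiently close to $\omega_{1,min}$ from above, (1) has a curve of axial solutions with $k_1=0$, $k_2=k$ and*
$$\psi_1=\phi+O(s^2),\qquad\psi_2=s\,\chi(r)Y_L^k+O(s^3),\qquad\omega_2=\omega_2^{(cr)}+O(s^2).$$
*The field expansions hold in $H^2(\mathbb R^3)$, and $\chi$ has exactly $n$ positive zeros. The field $\psi_1$ is even and $\psi_2$ has parity $(-1)^{L-k}$. As $\omega_1\to\omega_{1,min}$,*
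$$\big(\omega_2^{(cr)}\big)^2=\gamma_2+\lambda\phi_b^2+\frac{j_{L,n}^2+o(1)}{R_0^2}.\tag{20}$$

*Proof.* The estimates for the core and the first wall in Step 1 of Lemma 5 apply unchanged to $\phi$. They show that $R_0\to\infty$. They also show that the non-negative potential $|\lambda|R_0^2\left(\phi_b^2-\phi(R_0x)^2\right)$ tends to zero locally uniformly in $|x|<1$ and to infinity uniformly in $|x|\ge1$.

In each angular momentum sector, the eigenvalues of $-\Delta$ plus this potential therefore tend to the Dirichlet eigenvalues of the unit ball. Compactly supported trial functions give the upper min–max bounds. For the lower bounds, normalised functions of bounded energy converge in $L^2$, along subsequences, to elements of $H_0^1$ of the ball.

Thus $H=-\Delta+\gamma_2+\lambda\phi^2$ has an eigenfunction $\chi Y_L^k$ with $n$ radial nodes and eigenvalue (20). Since $\phi_b^2\to\beta_1/(2\alpha_1)$, this eigenvalue lies in $(0,\gamma_2)$, below the essential spectrum.

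The eigenvalues increase with both quantum numbers, so only finitely many others can approach this one. Bessel functions of distinct positive half-integer orders have no common positive zero [22]. Hence, for large $R_0$, the eigenvalue is simple among functions of winding number $k$.

We now work in the subspace of $H^2\times H^2$ defined by the axial Ansatz and the stated parities. It contains no translation mode of $\phi$. The implicit function theorem solves the first equation of (1) as $\psi_1=\phi+O(\|\psi_2\|^2)$, an even function of $\psi_2$. The second equation becomes
$$(H-\omega_2^2)\psi_2=O(\|\psi_2\|^3),$$
with an odd, analytic right-hand side. Bifurcation from a simple eigenvalue [23] gives the curve, and oddness gives the stated orders. ∎

For the couplings of [3] the hypothesis reads $-1.1<\lambda<0$. The case $(n,L,k)=(0,1,1)$ gives, near $\omega_{1,min}$, a critical frequency at which the spinning field vanishes, of the kind observed numerically there.

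## 5 Concluding remarks

A single field has non-spinning angular excitations of every degree $L\ge4$, without the help of gravity or gauge fields. They branch from radially excited $Q$-balls, and the axial ones of odd degree have no parity. The full correspondence with the spherical harmonics proposed in [3], parities included, holds for a field trapped by a second $Q$-ball.

Several questions remain open. The branches are local: we have not determined which frequencies they cover or whether any of their members is stable. For one field, $L=1$ gives no branch from $\Sigma$, because its only zero mode is a translation. We have not decided the cases $L=2,3$. The proof would cover $L=3$ if the bound in Lemma 3 were improved to $\Lambda(u_\circ,0)<12$. For $L=2$, the computations in [6] suggest that there is no branching point in flat space, so the rings reported there would need a different existence proof.
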